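# Existence of matching priors on noncompact spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A prior is matching at level $1-\alpha$ when its $1-\alpha$ credible region has frequentist coverage at least $1-\alpha$. Duanmu, Roy and Smith proved that such priors exist if the parameter space is compact and the region depends continuously on the data and the prior. We prove existence without either hypothesis, allowing the prior to be improper. Compactness is replaced by a tail condition on the likelihood, together with the requirement that the region lie within a bounded number of posterior standard deviations of the posterior mean. The theorem applies to ordinary credible balls, at every sample size and with no loss of coverage. Its scope includes Gaussian regression under an arbitrary closed restriction and, with generalized priors, every regular exponential family whose sufficient statistic has a density. For equal-tailed intervals under monotone likelihood ratio we obtain a necessary and sufficient condition. Counterexamples show that improper priors, a condition on the region and a condition on the model are all needed.

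## 1. Introduction

A credible region has a prescribed probability given the data, and a confidence set has a prescribed probability given the parameter. A matching prior produces a set with both guarantees. Three groups of earlier results are relevant here.

The first relies on symmetry or on large samples. Right Haar priors match exactly for equivariant regions in group models (Severini et al., 2002), and Welch and Peers (1963) began the study of asymptotic matching. Once symmetry is broken, the customary priors lose exactness. For a nonnegative normal mean, the shortest credible interval under the flat prior has minimum coverage close to $1-3\alpha/2$ (Marchand et al., 2008).

The second group is negative. Lindley (1958) showed that, for a scalar parameter and observation, posterior and confidence distributions agree essentially only in location models; see also Fraser (2011). This concerns all levels at once, and leaves room for a prior that depends on the level.

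The third group uses that room. Müller and Norets (2016) obtained matching priors on finite parameter spaces by a fixed-point argument. Duanmu et al. (2023), whose work is closest to ours, extended this to compact spaces for continuous families of credible regions. Credible balls are not continuous, so they treated smoothed approximations to them. They asked which of their conditions could be relaxed, and singled out compactness.

We answer that question. Theorem 1 shows that compactness is necessary if every continuous family is to be allowed. Theorem 2, the main result, shows that it is unnecessary in a large class of models once the region stays near the posterior mass. Theorem 3 settles the case of equal-tailed intervals under monotone likelihood ratio.

Besides the fixed-point method of Müller and Norets, we borrow two ideas. Letting the fixed point decide how ties are broken comes from the theory of discontinuous games (Simon and Zame, 1990). Extracting improper priors from sequences of Laplace transforms comes from complete class theory (Sacks, 1963; Berger and Srinivasan, 1978). The new step is to show that coverage itself prevents the posterior mass from escaping to infinity.

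## 2. Methodological questions

It is tempting to deal with an unbounded parameter space by truncating it. Two questions then arise. Do the matching priors of the truncated problems have a nontrivial limit? Does the limit retain exact coverage?

For general continuous families the procedure can fail even for a normal mean. For the usual families, our results give affirmative answers, along a subsequence, when the likelihood has light tails or is monotone. One might hope that it suffices for distant parameter values to be distinguishable from a fixed one. Section 6 disproves this.

## 3. Confidence sets and credible regions

### 3.1. Models and preliminaries

Fix $\alpha\in(0,1)$. The model $(P_\theta)_{\theta\in\Theta}$ has jointly measurable densities $q(\theta,x)$ with respect to a measure $\nu$ on $X$, which we may take to be a probability measure. The space $\Theta$ is metric and, except in Theorem 1, locally compact and separable. We write $\mu f=\int f\,d\mu$.

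A *prior* is a nonzero $\sigma$-finite measure $\pi$ on $\Theta$ such that $m_\pi(x)=\int q(\theta,x)\,\pi(d\theta)$ is finite for almost every $x$. It is *proper* if it is finite, in which case it can be normalized. Where $0<m_\pi(x)<\infty$, the posterior is $P^x_\pi=q(\cdot,x)\pi/m_\pi(x)$.

A randomized set estimator is described by its acceptance probability function, a jointly measurable $\psi:\Theta\times X\to[0,1]$. Its *credibility* at $x$ is $P_\pi^x\psi(\cdot,x)$, and its *coverage* at $\theta$ is $P_\theta\psi(\theta,\cdot)$. As in Duanmu et al. (2023), the region is unconstrained where $m_\pi=0$. In all our noncompact results, $m_\pi>0$ everywhere.

**Assumption 1.** For every $x$, the function $q(\cdot,x)$ is continuous. The set $\Theta_+=\{\theta:q(\theta,x)>0\text{ for all }x\}$ is dense in $\Theta$.

### 3.2. Rules and matching priors

Let $\mathcal M(\Theta)$ be the set of probability measures on $\Theta$, with the weak topology. For closed $\Theta\subseteq\mathbb R^d$, let $\mathcal M_2(\Theta)$ consist of those with finite second moment, with the quadratic Wasserstein metric. For $\mu\in\mathcal M_2(\Theta)$, write $M(\mu)$ for the mean, $V(\mu)$ for the covariance matrix, and $s(\mu)^2=\operatorname{tr}V(\mu)$. The symbol $\mathcal P$ denotes either space of measures.

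We describe a region by the part $\sigma$ of the posterior that it retains, together with an upper bound $\bar a$ on its acceptance probabilities.

**Definition 1 (Rule).** A *rule* consists of an upper semicontinuous function $\bar a:\Theta\times\mathcal P\to[0,1]$ and, for each $\mu\in\mathcal P$, a nonempty convex set $\mathcal R(\mu)$ of measures $\sigma$ satisfying
$$\sigma\le\bar a(\cdot,\mu)\mu,\qquad \sigma(\Theta)=1-\alpha .$$
We require a closed graph: if $\mu_n\to\mu$ in $\mathcal P$, $\sigma_n\in\mathcal R(\mu_n)$ and $\sigma_n\to\sigma$ weakly, then $\sigma\in\mathcal R(\mu)$.

A rule on $\mathcal M_2(\Theta)$ is *localized* if, for some $L<\infty$, the function $\bar a(\cdot,\mu)$ always vanishes outside
$$A(\mu)=\{\theta:|\theta-M(\mu)|\le L(1+s(\mu))\}.$$

**Definition 2 (Matching prior).** A prior $\pi$ is *matching* for a rule if there is an acceptance probability function $\psi$ with the following properties.

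1. For almost every $x$ with $m_\pi(x)>0$, we have $P_\pi^x\in\mathcal P$, $\psi(\cdot,x)P^x_\pi\in\mathcal R(P_\pi^x)$ and $\psi(\cdot,x)\le\bar a(\cdot,P^x_\pi)$.
2. The coverage of $\psi$ is at least $1-\alpha$ at every $\theta$.

It is *balanced* if, in addition, the coverage equals $1-\alpha$ for $\pi$-almost every $\theta$.

A proper matching prior is balanced by Fubini's theorem. For an improper prior, balance is a further conclusion.

Increasing $\psi$ towards $\bar a$ on sets of posterior probability zero preserves all these properties. We use this in describing the regions below. The examples are verified in Section 9.1.

**Example 1 (Balls and other level sets).** Let $S:\Theta\times\mathcal P\to\mathbb R$ be continuous, and put $c_\mu=\inf\{c:\mu(S(\cdot,\mu)\le c)>1-\alpha\}$. Take $\bar a=1\{S\le c_\mu\}$, and let $\mathcal R(\mu)$ contain all measures of mass $1-\alpha$ between $1\{S<c_\mu\}\mu$ and $1\{S\le c_\mu\}\mu$. The region is a level set of $S$, randomized only on $\{S=c_\mu\}$.

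The choice $S=\|\theta-M(\mu)\|$ gives credible balls in any norm. The choice $S=(\theta-M)^\top(V+\epsilon I)^{-1}(\theta-M)$, with $\epsilon>0$, gives ellipsoids. Both are localized. If several radii are quantiles of the same level, we take the largest; the open shell between them has no posterior mass.

**Example 2 (Equal-tailed intervals).** Let $\Theta\subseteq\mathbb R$. The only element of $\mathcal R(\mu)$ is the image of Lebesgue measure on $[\alpha/2,1-\alpha/2]$ under the quantile function of $\mu$, and
$$\bar a(\theta,\mu)=1\{\mu(-\infty,\theta]\ge\alpha/2,\ \mu[\theta,\infty)\ge\alpha/2\}.$$
The region is the usual interval, randomized only at its ends.

**Example 3 (An arbitrary family).** Let $a:\Theta\times\mathcal P\to[0,1]$ be Borel in $\theta$, with $\mu a(\cdot,\mu)=1-\alpha$. Let $\underline a$ and $\bar a$ be its lower and upper semicontinuous envelopes. Let $\mathcal R(\mu)$ contain all measures of mass $1-\alpha$ between $\underline a(\cdot,\mu)\mu$ and $\bar a(\cdot,\mu)\mu$. The region agrees with $a$ wherever $a$ is continuous. The rule is localized if $a(\cdot,\mu)$ always vanishes outside $A(\mu)$.

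## 4. Generic results: Existence with and without compactness

We first determine the scope of the theorem of Duanmu et al. (2023).

**Theorem 1.**

(i) *Let $\Theta$ be compact. For each $\pi\in\mathcal M(\Theta)$, let $\psi(\cdot,\cdot\,;\pi)$ have credibility $1-\alpha$ under $\pi$. If $\pi\mapsto\psi(\theta,x;\pi)$ is upper semicontinuous for every $(\theta,x)$, then for some $\pi$ the coverage of $\psi(\cdot,\cdot\,;\pi)$ is everywhere at least $1-\alpha$.*

(ii) *Let $\Theta$ be noncompact and $q>0$. There is a continuous $a:\Theta\times\mathcal M(\Theta)\to[0,1]$ with $\mu a(\cdot,\mu)=1-\alpha$ such that, for every prior $\pi$, proper or not, the coverage of $a(\theta,P^x_\pi)$ falls below $1-\alpha$ somewhere.*

Part (i) contains their Theorem 1 and needs no continuity in $x$. Suppose that $X$ is metric, that $q$ is positive and jointly continuous, and that $\sup_\theta q(\theta,\cdot)$ is locally bounded. Then $(x,\pi)\mapsto P_\pi^x$ is continuous, so the family in (ii) satisfies their continuity assumption. For such models, their conclusion holds for all continuous families if and only if $\Theta$ is compact.

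To go further one must restrict the family, which is the purpose of localization. On the model we impose the following condition.

**Assumption 2.** The set $\Theta$ is closed in $\mathbb R^d$, and $q>0$. There are a statistic $T:X\to\mathbb R^k$, a continuous $\lambda:\Theta\to\mathbb R$, numbers $p>0$ and $\beta\in(0,1)$, and a continuous injection $\eta:\mathbb R^d\to\mathbb R^k$ with $\eta(t\theta)=t^p\eta(\theta)$ for $t\ge0$, such that the following hold.

(i) For every $x$,
$$B(x)=\sup_{\theta\in\Theta}\frac{|\log q(\theta,x)-\lambda(\theta)-\eta(\theta)\cdot T(x)|}{1+|\eta(\theta)|^\beta}<\infty .$$

(ii) Under $\nu$, the statistic $T$ has a Lebesgue density.

(iii) Let $\mathcal U$ be the set of limit points of $\eta(\theta)/|\eta(\theta)|$ as $|\theta|\to\infty$ in $\Theta$. Whenever $u\in\mathcal U$, $b\in\mathbb R$ and $\nu(u\cdot T>b)>0$, some $\theta$ satisfies $P_\theta(u\cdot T>b)>\alpha$.

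Condition (i) restricts only the tails of the likelihood, and $T$ need not be sufficient. Condition (iii) says that the data can follow the parameter in each direction in which it is unbounded.

**Theorem 2 (Main result).** *Suppose Assumption 1 holds.*

(i) *If $\Theta$ is compact, every rule has a proper matching prior.*

(ii) *Under Assumption 2, every localized rule has a balanced matching prior.*

(iii) *Under Assumption 2, let $a:\Theta\times X\times\mathcal M_2(\Theta)\to[0,1]$ be measurable and upper semicontinuous in its last argument. Suppose that $a(\cdot,x,\mu)$ always vanishes outside $A(\mu)$ and has $\mu$-integral $1-\alpha$. Then, for some prior $\pi$, the coverage of $a(\theta,x,P_\pi^x)$ is everywhere at least $1-\alpha$.*

Part (iii) is the direct counterpart of the compact theorem: it needs no continuity in $\theta$, and the family is used exactly as given. In parts (i) and (ii), the randomization on the boundary of a ball is chosen together with the prior. The closed ball contains the randomized one, so it is a nonrandomized confidence set. Neither the smoothing nor the tolerance $\epsilon$ in Theorem 2 of Duanmu et al. (2023) is required.

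## 5. Applications

### 5.1. Restricted regression and exponential families

**Corollary 1.** *Let $y=Z\theta+e$, where $Z$ has full column rank. Let the errors be independent, with a continuous positive density $f$ satisfying*
$$\log f(t)=-\kappa|t|^{1+p}+O(1+|t|^{p'}),\qquad \kappa>0,\quad 0\le p'<p.$$
*For every nonempty closed $\Theta\subseteq\mathbb R^d$, every localized rule has a balanced matching prior.*

Gaussian errors correspond to $p=1$. The set $\Theta$ may be a half-line, an order cone, a lattice, a set of sparse vectors or a set of matrices of bounded rank.

Next consider densities $h(x)e^{\theta\cdot T(x)}/z(\theta)$, with $h>0$. The family is *regular* if its natural parameter space $N=\{z<\infty\}$ is open. In the manner of complete class theory, a *generalized prior* is a measure $\rho$ on the closure $\bar N$, with posterior proportional to $e^{\theta\cdot T(x)}\rho(d\theta)$. When $\rho$ is carried by $N$, this is the posterior of the ordinary prior $z\rho$.

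**Corollary 2.** *Consider a regular exponential family in which $T$ has a Lebesgue density. Let $\Theta\subseteq\bar N$ be closed and meet $N$. Suppose that $\Theta$ is convex or that $T$ is bounded. Then every localized rule on $\Theta$ has a generalized prior that is matching and balanced on $\Theta\cap N$.*

The choice $\Theta=\bar N$ covers the full family. If $\Theta\subseteq N$, we obtain an ordinary prior. For general rules the closure cannot be avoided; see the remark in Section 9.2.

### 5.2. Monotone likelihood ratio: A necessary and sufficient condition

For a scalar parameter we can allow discrete data and any monotone parametrization. Let $X\subseteq\mathbb R$, and let $\Theta$ be a relatively closed subset of an interval. We call $\inf\Theta$ and $\sup\Theta$ its endpoints; they may be infinite.

**Theorem 3.** *Suppose that Assumption 1 holds, that every point of $\Theta$ other than an endpoint lies in $\Theta_+$, and that*
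$$q(\theta',x')q(\theta,x)\ge q(\theta',x)q(\theta,x')\qquad(\theta<\theta',\ x<x').$$
*The following are equivalent.*

(a) *Equal-tailed intervals have a matching prior at every level.*

(b) *They have a balanced matching prior at every level.*

(c) *$q(\theta,\cdot)\to0$ in $\nu$-probability whenever $\theta$ tends to an endpoint that does not belong to $\Theta$.*

Condition (c) says that $P_\theta$ becomes singular with respect to any fixed member of the model. It holds for a Poisson mean in $[0,\infty)$, with or without a known background rate, and for a gamma scale or shape parameter. It is inherited by relatively closed restrictions of these models.

## 6. Two examples of nonexistence

Let $\alpha\le1/10$ and $\Theta=\{1,2,\dots\}$. For integers $i\ge0$, put $f(i)=(\alpha/8)^i$ and $f(-i)=6^{-i}$, and let $c^{-1}=\sum_{i\in\mathbb Z}f(i)$. On $\mathbb Z\cup\{*\}$ define
$$P_k\{j\}=(1-\epsilon_k)\,c\,f(j-k)\quad(j\in\mathbb Z),\qquad P_k\{*\}=\epsilon_k .$$
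The point $*$ is omitted if all $\epsilon_k$ vanish.

**Theorem 4.** *If $\epsilon_k=0$, equal-tailed intervals have a matching prior, but no proper one. If $\epsilon_k=1/(2k)$, they have no matching prior at all.*

The second model has positive densities and satisfies condition (c). Thus monotonicity cannot be deleted from Theorem 3, and Assumption 2 cannot be replaced by positivity and condition (c).

## 7. Discussion

Exact matching at a fixed level requires neither symmetry nor a bounded parameter space. On a noncompact space it does depend on both the family of regions and the tails of the likelihood.

The priors obtained here depend on the level and the sample size, and we give no algorithm for computing them. We do not claim that Assumption 2 is necessary. Unbounded multiparameter models with discrete data or heavy tails remain outside our results, as do unbounded nuisance parameters. Example 3 is uninformative for families that are discontinuous everywhere, such as highest posterior density regions.

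## 8. Guide to the proofs

Section 9 proves Theorem 1, solves the matching problem on finite subsets of $\Theta$, and passes to the limit under a tightness hypothesis. Section 10 derives tightness from coverage and proves Theorem 2 and its corollaries. Sections 11 and 12 prove Theorems 3 and 4.

To include generalized priors, Sections 9.3, 9.4 and 10 allow $q$ to be unnormalized. There, $z(\theta)=\int q(\theta,x)\,\nu(dx)$ is assumed finite, positive and continuous on a dense open set $\Theta_0\subseteq\Theta$. We put $P_\theta=q(\theta,\cdot)\nu/z(\theta)$, and statements about $P_\theta$ refer to $\theta\in\Theta_0$. In an ordinary model, $z=1$ and $\Theta_0=\Theta$. By Scheffé's lemma, $P_\theta$ is continuous on $\Theta_0$ in total variation.

## 9. Existence of matching priors: Fixed points and limits

### 9.1. Verification of the examples

In each example $\mathcal R(\mu)$ is nonempty and convex. The relations $\sigma\le\mu$ and $\sigma(\Theta)=1-\alpha$ pass to weak limits.

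In Example 1, the law of $S(\cdot,\mu)$ under $\mu$ is weakly continuous in $\mu$. Its upper quantile $c_\mu$ is therefore upper semicontinuous, and so is $\bar a$. Let $G_\mu$ be its quantile function. A measure $\sigma\le\mu$ of mass $1-\alpha$ lies in $\mathcal R(\mu)$ exactly when
$$\int\arctan S(\theta,\mu)\,\sigma(d\theta)=\int_0^{1-\alpha}\arctan G_\mu(t)\,dt .$$
Both sides are continuous in $(\sigma,\mu)$, so the graph is closed. Localization of balls and ellipsoids follows from $\mu(S\ge c_\mu)\ge\alpha$ and Markov's inequality.

In Example 2, weak convergence implies almost everywhere convergence of quantile functions, which gives the closed graph. The portmanteau theorem shows that $\{\bar a=1\}$ is closed.

In Example 3, apply the portmanteau theorem to $\mu_n\otimes\delta_{\mu_n}$ and the semicontinuous functions $f\bar a$ and $f\underline a$, where $f\ge0$ is bounded and continuous on $\Theta$. Both bounds on $\sigma_n$ then pass to the limit. Localization passes from $a$ to $\bar a$ because $\{(\theta,\mu):\theta\notin A(\mu)\}$ is open.

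### 9.2. Proof of Theorem 1

For (i) we use the intersection argument of Fan (1961). Let
$$C_\theta=\{\pi\in\mathcal M(\Theta):P_\theta\psi(\theta,\cdot\,;\pi)\ge1-\alpha\}.$$
This set is closed by the reverse Fatou lemma. The $\pi$-average of the coverage of $\psi(\cdot,\cdot\,;\pi)$ is $1-\alpha$. Hence every finitely supported $\pi$ belongs to $C_\theta$ for some $\theta$ in its support. By the Knaster–Kuratowski–Mazurkiewicz lemma, any finitely many of the sets $C_\theta$ intersect. Since $\mathcal M(\Theta)$ is compact, they all intersect.

For (ii), choose distinct points $\theta_j$ with no accumulation point. Since $\nu\ll P_{\theta_j}$,
$$\kappa_j=\inf\{P_{\theta_j}(H):\nu(H)\ge1/2\}>0 .$$
Tietze's theorem, applied to $\log g$, gives a continuous $g:\Theta\to(0,1]$ with $g(\theta_j)\le\kappa_j/j$. Define
$$a(\theta,\mu)=1-\alpha+\alpha(1-\alpha)\{g(\theta)-\mu g\}.$$
For any prior, $P_\pi^xg>0$ almost everywhere, so $\nu\{x:P^x_\pi g\ge\delta\}\ge1/2$ for some $\delta>0$. The coverage at $\theta_j$ is at most
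$$1-\alpha+\alpha(1-\alpha)\kappa_j(1/j-\delta),$$
which is below $1-\alpha$ when $j>1/\delta$. ∎

*Remark.* In the exponential family generated by $e^{-|x|}dx$, we have $N=(-1,1)$. Replacing $g$ by $\min(g,1-|\theta|)$ gives a continuous localized family on $[-1,1]$ with no matching prior carried by $N$. Boundary mass must therefore be allowed in Corollary 2.

### 9.3. Priors with finite support

We need a standard consequence of Mazur's lemma.

**Lemma 1.** *Let $\kappa_n$ be kernels of uniformly bounded mass from $X$ to a locally compact separable metric space $Y$. Suppose that, for almost every $x$, the sequence $\kappa_n(x)$ is tight and its weak limit points lie in a closed convex set $C(x)$. Then there are convex combinations $\bar\kappa_n$ of $\kappa_n,\kappa_{n+1},\dots$, with coefficients independent of $x$, and a kernel $\kappa$ such that $\bar\kappa_n(x)\to\kappa(x)\in C(x)$ weakly for almost every $x$.*

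*Proof.* Let $(f_j)$ be dense in the unit ball of $C_0(Y)$. The functions $x\mapsto(2^{-j}\kappa_n(x)f_j)_j$ are bounded in the Hilbert space $L^2(\nu;\ell^2)$. Weak compactness and Mazur's lemma give convex combinations of tails that converge in norm and, along a subsequence, almost everywhere. By tightness, the corresponding measures converge weakly almost everywhere, and the limit $\kappa$ is a kernel.

For bounded continuous $f$,
$$\kappa(x)f\le\limsup_n\kappa_n(x)f\le\sup_{\sigma\in C(x)}\sigma f .$$
The separation theorem gives $\kappa(x)\in C(x)$. ∎

**Lemma 2.** *Fix a rule and a nonempty finite set $F\subseteq\Theta_+\cap\Theta_0$. There are a nonzero finite measure $\pi$ on $F$ and a kernel with $\sigma_x\in\mathcal R(P^x_\pi)$ almost everywhere such that, for all $\theta\in F$,*
$$\int m_\pi(x)\,\sigma_x\{\theta\}\,\nu(dx)=(1-\alpha)z(\theta)\pi\{\theta\},\tag{1}$$
$$\int\bar a(\theta,P_\pi^x)\,P_\theta(dx)\ge1-\alpha.\tag{2}$$

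*Proof.* By absorbing $z$ into $\pi$, we may assume $z=1$ on $F$. For $\mu\in\mathcal M(F)$, let
$$W(\mu)=\{v\in[0,1]^F:v\le\bar a(\cdot,\mu),\ v\mu\in\mathcal R(\mu)\}.$$
These sets are nonempty and convex, and $W$ has compact graph. In particular, $W$ has a Borel selection.

For $\pi\in\mathcal M(F)$, let $C(\pi)$ be the set of vectors $(P_\theta v_\theta)_{\theta\in F}$, where $v$ is measurable and $v(x)\in W(P_\pi^x)$ almost everywhere. This set is nonempty and convex. The posterior is continuous in $\pi$ because $q>0$ on $F$. Lemma 1 with $Y=F$, together with bounded convergence, shows that $C$ has closed graph. By Fubini's theorem, $\pi\cdot c=1-\alpha$ for every $c\in C(\pi)$.

Apply Kakutani's theorem on $\mathcal M(F)\times[0,1]^F$ to
$$(\pi,c)\longmapsto\Big(\operatorname*{arg\,min}_{\pi'\in\mathcal M(F)}\pi'\cdot c\Big)\times C(\pi).$$
At a fixed point, $\min_\theta c_\theta=\pi\cdot c=1-\alpha$. Thus $c_\theta\ge1-\alpha$ for all $\theta\in F$, with equality when $\pi\{\theta\}>0$. Take $\sigma_x=v(x)P_\pi^x$, where $v$ represents $c$. ∎

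Multiplying $\pi$ by a positive constant changes neither its posteriors nor the validity of (1) and (2).

### 9.4. Passage to the limit

Consider finite, compactly supported measures $\pi_n$ with $m_n=m_{\pi_n}>0$. Call the sequence *stable* if

- $\pi_n$ converges vaguely to a nonzero Radon measure $\pi$; and
- for almost every $x$, the sequence $P^x_{\pi_n}$ is relatively compact in $\mathcal P$.

**Lemma 3.** *Under Assumption 1, a stable sequence satisfies $m_n(x)\to m_\pi(x)<\infty$ almost everywhere. Moreover, $P^x_{\pi_n}\to P_\pi^x$ in $\mathcal P$ almost everywhere on $\{m_\pi>0\}$.*

*Proof.* Fix $x$ for which the posteriors are relatively compact, hence tight. Given $\epsilon\in(0,1)$, choose $f\in C_c(\Theta)$ with $0\le f\le1$ and $P^x_{\pi_n}f\ge1-\epsilon$ for all $n$. Then
$$(1-\epsilon)\limsup_n m_n(x)\le\int f(\theta)q(\theta,x)\,\pi(d\theta).$$
The right side is finite and at most $m_\pi(x)$. Vague convergence also gives $m_\pi(x)\le\liminf_n m_n(x)$, which proves the first assertion. If $m_\pi(x)>0$, the posteriors now converge vaguely to $P_\pi^x$, which is therefore their only limit point in $\mathcal P$. ∎

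Fix finite sets $F_1\subseteq F_2\subseteq\cdots\subseteq\Theta_+\cap\Theta_0$ with dense union. We call the measures given by Lemma 2 for these sets the *finite solutions*.

**Proposition 1.** *Under Assumption 1, if a rescaled subsequence of the finite solutions is stable, then its limit $\pi$ is a balanced matching prior.*

*Proof.* Write $\pi_n$ and $\sigma_{n,x}$ for the subsequence and its kernels, and put $m=m_\pi$. By Lemma 3, $\pi$ is a prior.

For almost every $x$ with $m(x)>0$, the measures $\sigma_{n,x}\le P^x_{\pi_n}$ are tight, and their limit points lie in $\mathcal R(P_\pi^x)$. Lemma 1 yields a kernel $\sigma_x\in\mathcal R(P_\pi^x)$ as a limit of convex combinations. By the Radon–Nikodym theorem for kernels, $\sigma_x=\psi(\cdot,x)P_\pi^x$ for a jointly measurable $\psi$, which we may take to satisfy $\psi\le\bar a(\cdot,P^x_\pi)$. On $\{m=0\}$, set $\psi=1$ and $\sigma_x=0$.

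We first prove balance. For $0\le f\in C_c(\Theta_0)$, put
$$h_n(x)=m_n(x)\,\sigma_{n,x}f,\qquad g_n(x)=\int f(\theta)q(\theta,x)\,\pi_n(d\theta).$$
Then $0\le h_n\le g_n$. Vague convergence gives $g_n\to g=\int fq\,d\pi$ pointwise, and also $\nu g_n=\pi_n(fz)\to\pi(fz)=\nu g$. By (1), $\nu h_n=(1-\alpha)\nu g_n$.

Form convex combinations of the $h_n$ and of the $g_n$ with the coefficients from Lemma 1. Since $m_n\to m$, those of the $h_n$ converge almost everywhere to $m(x)\sigma_xf$. The generalized dominated convergence theorem gives
$$\int f(\theta)z(\theta)\,P_\theta\psi(\theta,\cdot)\,\pi(d\theta)=\int m(x)\,\sigma_xf\,\nu(dx)=(1-\alpha)\pi(fz).$$
As $f$ is arbitrary, the coverage equals $1-\alpha$ outside a $\pi$-null Borel set $E\subseteq\Theta_0$.

For $\theta\in E$ and $m(x)>0$, redefine $\psi(\theta,x)=\bar a(\theta,P_\pi^x)$. This does not change $\sigma_x$. Given $\theta\in E$, choose $\theta_n\in F_n$ tending to $\theta$. By (2), continuity in total variation, the reverse Fatou lemma and upper semicontinuity of $\bar a$,
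$$1-\alpha\le\limsup_n\int\bar a(\theta_n,P^x_{\pi_n})\,P_\theta(dx)\le P_\theta\psi(\theta,\cdot).$$
Coverage therefore holds everywhere. ∎

## 10. Tightness from coverage

Throughout Sections 10.1 and 10.2, Assumptions 1 and 2 hold. Fix $\gamma>0$ with $3\gamma<1-\beta$.

### 10.1. Distant posteriors are concentrated

A distant posterior could cover a fixed point by being widely spread. We show that this happens only for a small set of data, uniformly in the prior.

Let $K$ be a continuously differentiable convex function on $\mathbb R^k$. Call $t$ *steady* for $K$ if $r=|\nabla K(t)|\ge1$ and
$$|\partial_iK(t\pm r^{-2\gamma}e_i)-\partial_iK(t)|\le r^{1-\gamma}\qquad(i=1,\dots,k).\tag{3}$$

**Lemma 4.** *Let $I$ be a cube of side $w$ parallel to the axes, and let $J\ge0$ be an integer. The points of $I$ that have $|\nabla K|\ge2^J$ and are not steady form a set of volume at most $Cw^{k-1}2^{-\gamma J}$, where $C$ depends only on $k$ and $\gamma$.*

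*Proof.* Fix $i$, an integer $j\ge J$, and a line parallel to $e_i$. On this line, $g=\partial_iK$ is continuous and nondecreasing. Suppose (3) fails for this $i$ at a point $t$ of the line with $2^j\le r<2^{j+1}$. Then some $t'$ on the line, within distance $2^{-2\gamma j}$ of $t$, satisfies $|g(t')-g(t)|>h$, where $h=2^{(1-\gamma)j}$.

Consequently a multiple $y$ of $h$ with $|y|\le3\cdot2^j$ lies strictly between $g(t)$ and $g(t')$. There are at most $7\cdot2^{\gamma j}$ such multiples. For each one attained by $g$, fix a point $t_y$ with $g(t_y)=y$. By monotonicity, $t_y$ lies between $t$ and $t'$.

The points $t$ under consideration thus lie in at most $7\cdot2^{\gamma j}$ intervals, each of length $2\cdot2^{-2\gamma j}$. Their total length is at most $14\cdot2^{-\gamma j}$. Integrate over the lines meeting $I$, and sum over $i$ and $j$. ∎

For a nonzero finite measure $\pi$ with compact support, define the smooth convex function
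$$K_\pi(t)=\log\int e^{\lambda(\theta)+\eta(\theta)\cdot t}\,\pi(d\theta).$$

**Lemma 5.** *For every $\theta_0\in\Theta$ and $B_0<\infty$, there is a number $r_0$, independent of $\pi$, with the following property. If $B(x)\le B_0$, the point $T(x)$ is steady for $K_\pi$, and $|\nabla K_\pi(T(x))|\ge r_0$, then $\theta_0\notin A(P^x_\pi)$.*

*Proof.* Write $t=T(x)$, $g=\nabla K_\pi(t)$, $r=|g|$ and $\delta=r^{-2\gamma}$. Define
$$Q=e^{\lambda+\eta\cdot t-K_\pi(t)}\pi,\qquad \Delta(\theta)=\max_i|\eta_i(\theta)-g_i| .$$
By convexity and (3),
$$K_\pi(t\pm\delta e_i)-K_\pi(t)\mp\delta g_i\le r^{1-3\gamma}.$$
Hence
$$Qe^{\delta\Delta}\le2k\exp(r^{1-3\gamma}).\tag{4}$$
In what follows, the meaning of "large $r$" depends only on $k$, $\beta$, $\gamma$ and $B_0$. Jensen's inequality and (4) give $Q\Delta\le r$ for large $r$.

The posterior is $\mu=e^\xi Q/Qe^\xi$, where $\xi=\log q(\cdot,x)-\lambda-\eta\cdot t$. Since $|\eta|\le r+\sqrt k\,\Delta$, we have $|\eta|^\beta\le r^\beta+\sqrt k\,r^{\beta-1}\Delta$. As $\beta<1-3\gamma$, Assumption 2(i) gives
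$$|\xi|\le r^{1-3\gamma}+r^{-3\gamma}\Delta$$
for large $r$. By Jensen's inequality, $Qe^\xi\ge\exp(-2r^{1-3\gamma})$. Also $r^{-3\gamma}\le\delta/2$ for large $r$. Combining these bounds with (4) gives $\mu e^{\delta\Delta/2}\le2k\exp(4r^{1-3\gamma})$, and therefore
$$\mu\{\Delta/r>8r^{-\gamma}+y\}\le2k\exp(-y\,r^{1-2\gamma}/2)\qquad(y>0).\tag{5}$$

Suppose the lemma fails. Then there are such posteriors $\mu_n$ with $r_n\to\infty$ and $\theta_0\in A(\mu_n)$. We may assume that $g_n/r_n$ tends to a unit vector $u$. By (5), under $\mu_n$ the vector
$$\eta(\theta/r_n^{1/p})=\eta(\theta)/r_n$$
tends to $u$ in probability, with moments of every order bounded.

Homogeneity and injectivity imply that $|\eta(\theta)|$ lies between two positive multiples of $|\theta|^p$. Thus $\eta$ is a homeomorphism onto a closed set. It follows that $u=\eta(v)$ for some $v\ne0$, and that $\theta/r_n^{1/p}\to v$ in mean square. Hence
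$$M(\mu_n)/r_n^{1/p}\to v,\qquad s(\mu_n)/r_n^{1/p}\to0 .$$
This contradicts $\theta_0\in A(\mu_n)$. ∎

### 10.2. The tightness theorem

**Proposition 2.** *Let $\pi_n$ be nonzero finite measures with compact support. Suppose that*
$$\liminf_nP_\theta\{x:\theta\in A(P^x_{\pi_n})\}\ge1-\alpha$$
*for all $\theta$ in a dense set $E\subseteq\Theta_0$. Then a rescaled subsequence is stable, with $\mathcal P=\mathcal M_2(\Theta)$.*

*Proof.* Write $K_n=K_{\pi_n}$.

*Step 1: coverage bounds the gradient.* Fix $\theta\in E$. Choose $B_0$ and a cube $I$ such that $P_\theta(B>B_0)$ and $P_\theta(T\notin I)$ are small. Suppose that $B(x)\le B_0$, $T(x)\in I$, $\theta\in A(P^x_{\pi_n})$ and $|\nabla K_n(T(x))|\ge2^J\ge r_0$. By Lemma 5, $T(x)$ is not steady. By Lemma 4 and Assumption 2(ii), the probability of this event tends to zero as $J\to\infty$, uniformly in $n$. Therefore
$$\lim_{r\to\infty}\liminf_nP_\theta\{|\nabla K_n(T)|\le r\}\ge1-\alpha\qquad(\theta\in E).\tag{6}$$
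This inequality survives rescaling and passage to subsequences.

*Step 2: normalization.* Apply (6) at one point of $E$. By absolute continuity, there are $r<\infty$, $v>0$ and a cube $I$ such that
$$G_n=\{t\in I:|\nabla K_n(t)|\le r\}$$
has volume at least $v$ for all large $n$. Rescale $\pi_n$ so that $K_n(t_n)=0$ at some $t_n\in G_n$. The tangent plane inequality gives $K_n(t)\ge-r|t-t_n|$ for all $t$. It also gives $K_n\le r\operatorname{diam}I$ on $G_n$, and hence on the convex hull of $G_n$.

A convex subset of $I$ of volume at least $v$ contains a ball whose radius depends only on $I$ and $v$. Along a subsequence, the $K_n$ are thus uniformly bounded on a fixed ball. Along a further subsequence, $K_n(t)$ converges in $(-\infty,\infty]$ at every rational point $t$.

Let $D$ be the interior of the convex hull of the rational points at which the limit is finite. Then $D$ is nonempty, and $K_n(t)$ is bounded for each $t\in D$. Fix $t_0\in D$. We claim that
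$$K_n(t)\to\infty\qquad(t\notin\bar D).\tag{7}$$
Otherwise a subsequence is bounded above at $t$, and so at each point of the convex hull of $D\cup\{t\}$. That hull contains rational points outside $\bar D$, contrary to the definition of $D$.

Since $K_n(t)-K_n(t_0)\le\nabla K_n(t)\cdot(t-t_0)$, the gradients also diverge outside $\bar D$. By (6) and continuity in total variation,
$$P_\theta(T\in\bar D)\ge1-\alpha\qquad(\theta\in\Theta_0).\tag{8}$$

*Step 3: $T\in D$ almost surely.* Suppose the support of the law of $T$ contains a point $t\notin\bar D$. Choose $t'\notin\bar D$ on the open segment from $t_0$ to $t$. We show that some $u\in\mathcal U$ satisfies
$$u\cdot y\le u\cdot t'\qquad(y\in D).\tag{9}$$

If not, the open sets $\{u:u\cdot(y-t')>0\}$, for $y\in D$, cover the compact set $\mathcal U$. Finitely many of them suffice, say those given by $y_1,\dots,y_l$, with $l\ge1$. Their union contains $\eta(\theta)/|\eta(\theta)|$ for all $\theta\in\Theta$ outside a compact set. Hence, for some constant $C$,
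$$e^{\eta(\theta)\cdot t'}\le C\sum_{j=1}^le^{\eta(\theta)\cdot y_j}\qquad(\theta\in\Theta).$$
Then $K_n(t')$ is bounded above, contradicting (7).

Take $u$ as in (9), and put $b=u\cdot t'$. Since $D$ is open, $u\cdot t_0<b$, and so $u\cdot t>b$. Thus $\nu(u\cdot T>b)>0$. Assumption 2(iii) gives a $\theta$ with $P_\theta(u\cdot T>b)>\alpha$, which contradicts (8) and (9). Hence $T\in\bar D$ almost surely. The boundary of a convex set has volume zero, so $T\in D$ almost surely.

*Step 4: stability.* For each $t\in D$ there is a $\delta>0$ such that
$$\sup_n\int e^{\lambda+\eta\cdot t+\delta|\eta|}\,d\pi_n<\infty.\tag{10}$$
Indeed, it suffices that the points $t\pm\delta\sqrt k\,e_i$ lie in $D$.

By (10), the measures $e^{\lambda+\eta\cdot t_0}\pi_n$ are tight. Their masses $e^{K_n(t_0)}$ are bounded away from zero and infinity. Along a subsequence they converge weakly to a nonzero measure, so $\pi_n$ converges vaguely to a nonzero Radon measure $\pi$.

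Let $T(x)\in D$, and take $\delta$ from (10) with $t=T(x)$. By Assumption 2(i), the integrals $\int e^{\delta|\eta|/2}q(\cdot,x)\,d\pi_n$ are bounded. Also $\liminf_nm_{\pi_n}(x)\ge m_\pi(x)>0$. The posteriors therefore have bounded third moments, and so are relatively compact in $\mathcal M_2(\Theta)$. ∎

### 10.3. Proof of the main theorem and its corollaries

*Proof of Theorem 2.* For (i), normalize the finite solutions to be probability measures. Any weakly convergent subsequence is stable, and Proposition 1 applies.

For (ii), localization and (2) verify the hypothesis of Proposition 2 with $E=\bigcup_nF_n$. Proposition 1 completes the proof.

For (iii), let $\Theta_n=\{\theta\in\Theta:|\theta|\le n\}$, with $n$ large enough that this set is nonempty. The map $\pi\mapsto P_\pi^x$ is continuous from $\mathcal M(\Theta_n)$ to $\mathcal M_2(\Theta)$. By Theorem 1(i), some $\pi_n\in\mathcal M(\Theta_n)$ satisfies
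$$\int a(\theta,x,P^x_{\pi_n})\,P_\theta(dx)\ge1-\alpha\qquad(\theta\in\Theta_n).$$
By Proposition 2 and Lemma 3, along a subsequence these posteriors converge almost everywhere to those of a prior $\pi$. The reverse Fatou lemma gives the required coverage at each fixed $\theta$. ∎

*Proof of Corollary 1.* For fixed $y\in\mathbb R$, uniformly in $w\in\mathbb R$,
$$|y-w|^{1+p}=|w|^{1+p}-(1+p)\operatorname{sgn}(w)|w|^py+O\big(1+|w|^{\max(p-1,0)}\big).$$
Take $\nu$ equivalent to Lebesgue measure and $T(y)=y$. With $w=Z\theta$, put
$$\lambda(\theta)=-\kappa\sum_i|w_i|^{1+p},\qquad\eta_i(\theta)=\kappa(1+p)\operatorname{sgn}(w_i)|w_i|^p .$$
The map $\eta$ is injective because $Z$ has full column rank. Conditions (i) and (ii) of Assumption 2 hold for any $\beta<1$ exceeding $\max(p',p-1)/p$.

Every $u\in\mathcal U$ has the form $\eta(v)/|\eta(v)|$, where $\theta_j/|\theta_j|\to v$ for some $\theta_j\in\Theta$ with $|\theta_j|\to\infty$. Since $\eta(v)\cdot Zv>0$, we have $u\cdot Z\theta_j\to\infty$. Thus $P_{\theta_j}(u\cdot y>b)\to1$ for every $b$, which is condition (iii). ∎

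*Proof of Corollary 2.* Use the unnormalized likelihood $q=he^{\theta\cdot T}$, with $\Theta_0=\Theta\cap N$. Conditions (i) and (ii) of Assumption 2 hold with $\eta(\theta)=\theta$ and $\lambda=0$. Let $u$ and $b$ be as in condition (iii), and choose $b'>b$ with $\nu(u\cdot T>b')>0$.

Suppose $\Theta$ is convex, and fix $\theta_0\in\Theta_0$. A segment from $\theta_0$ to a point of $\Theta$ lies in $\Theta_0$, except possibly at its far end. Hence $\Theta_0$ is dense. Moreover $u$ is a recession direction of $\Theta$, so $\theta_0+tu\in\Theta_0$ for all $t\ge0$. Then
$$P_{\theta_0+tu}(u\cdot T\le b)\le\frac{e^{-t(b'-b)}}{P_{\theta_0}(u\cdot T>b')}\longrightarrow0 .$$

Suppose instead that $T$ is bounded. Then $N$ is the whole space. Choose $\theta_j\in\Theta$ with $|\theta_j|\to\infty$ and $\theta_j/|\theta_j|\to u$. Uniformly in $x$, we have $\theta_j\cdot T=|\theta_j|(u\cdot T+o(1))$. The same comparison gives $P_{\theta_j}(u\cdot T\le b)\to0$.

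In both cases condition (iii) holds, and Propositions 2 and 1 apply to the finite solutions. ∎

## 11. Monotone likelihood ratio: Proof of Theorem 3

If $\Theta$ is compact, (c) is vacuous, and Theorem 2(i) gives (a) and (b). Assume that $\Theta$ is not compact, so that at most one endpoint belongs to it. Take $\mathcal P=\mathcal M(\Theta)$. Clearly (b) implies (a).

*(a) implies (c).* A matching prior has $m_\pi>0$ everywhere. Otherwise it is a point mass at an endpoint $\theta_0\notin\Theta_+$, which is a limit of points of $\Theta_+$. The interval then contains no point but $\theta_0$ on $\{q(\theta_0,\cdot)>0\}$, so its coverage tends to zero as $\theta\to\theta_0$.

If (c) fails, there are $\alpha\in(0,1/2)$ and points $\theta_j$ tending to a missing endpoint such that $\int\min\{q(\theta_j,x),1\}\,\nu(dx)\ge2\alpha$. Let $\psi$ be the region of a matching prior at level $1-\alpha$. Every equal-tailed interval is a compact subset of $\Theta$, so $\psi(\theta_j,x)\to0$ almost everywhere. The noncoverage at $\theta_j$ is at least
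$$\int\{1-\psi(\theta_j,x)\}\min\{q(\theta_j,x),1\}\,\nu(dx)\ge2\alpha-o(1),$$
a contradiction.

*(c) implies (b).* Let $\mu_{n,x}$ be the posteriors of the finite solutions. Suppose $b=\sup\Theta\notin\Theta$. By (c) and dominated convergence,
$$\int\min\{q(\theta,x),Cq(s,x)\}\,\nu(dx)\to0\qquad(\theta\to b)\tag{11}$$
for every $s\in\Theta_+$ and $C<\infty$.

Almost every $x_0$ satisfies $\nu[x_0,\infty)>0$. We show that, for such $x_0$, no mass of $\mu_{n,x_0}$ escapes to $b$. Otherwise there are $\delta>0$ and $t_n\to b$ such that $\mu_{n,x_0}(t_n,b)\ge\delta$ along a subsequence. We may assume that $\mu_{n,x_0}$ converges weakly on the extended real line to some $\mu$. Put $\epsilon=\alpha\delta/8$, and choose $s\in\Theta_+$ with $\mu[s,b)<\epsilon$.

For $s'>s$ in $\Theta$, the ratio $\Lambda=q(s',\cdot)/q(s,\cdot)$ is nondecreasing, so $\Lambda(x_0)\le1/P_s[x_0,\infty)$. By (11), the essential supremum of $\Lambda$ tends to infinity as $s'\to b$. We can thus fix $s'$ so that
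$$H=\{x:\Lambda(x)>\Lambda(x_0)/\epsilon\}$$
has positive measure. This is an upper set lying above $x_0$.

For $x\in H$, the function $\ell(\theta)=q(\theta,x)/q(\theta,x_0)$ is nondecreasing on $\Theta_+$ and satisfies $\ell(s)\le\epsilon\ell(s')$. The posterior $\mu_{n,x}$ is proportional to $\ell\mu_{n,x_0}$.

Fix $\theta\ge s'$ in $\bigcup_nF_n$. For large $n$, we have $t_n>\theta$ and $\mu_{n,x_0}[s,\theta]<\epsilon$. Then, simultaneously for all $x\in H$,
$$\mu_{n,x}(-\infty,\theta]\le\frac{\ell(s)+\epsilon\ell(\theta)}{\delta\ell(\theta)}\le\frac{2\epsilon}{\delta}<\frac\alpha2 .$$
Thus $\bar a(\theta,\mu_{n,x})=0$ on $H$, and (2) gives $P_\theta(H)\le\alpha$.

On the other hand, monotonicity gives $q(\theta,\cdot)\le q(s,\cdot)/P_s(H)$ outside $H$. By (11), $P_\theta(H)\to1$ as $\theta\to b$. This is a contradiction.

The same argument applies at a missing lower endpoint. Hence $(\mu_{n,x})$ is tight in $\Theta$ for almost every $x$. Choose such a point $x_0$ with $q(\cdot,x_0)>0$ on all of $\Theta$; this is possible because at most one point of $\Theta$ lies outside $\Theta_+$. Rescale the finite solutions so that $q(\cdot,x_0)\pi_n=\mu_{n,x_0}$. Any subsequence along which $\mu_{n,x_0}$ converges weakly is stable, and Proposition 1 gives (b). ∎

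## 12. Nonexistence: Proof of Theorem 4

When $\epsilon_k=0$, the model has monotone likelihood ratio because $f$ is log-concave, and Theorem 3 gives a matching prior.

We show that, in either model, no matching prior satisfies
$$\sum_k\pi\{k\}/k<\infty.\tag{12}$$
This suffices. Every proper prior satisfies (12), and in the second model every prior does, because $m_\pi(*)<\infty$.

Suppose that $\pi$ is matching, with region $\psi$, and satisfies (12). Put $w_i=c(1-\epsilon_i)\pi\{i\}$. For $j\in\mathbb Z$, define
$$L_k(j)=\sum_{i\le k}w_if(j-i),\qquad U_k(j)=\sum_{i>k}w_if(j-i),$$
$$\Gamma_k(j)=\sum_{i\le k}w_if(j-i)\{\psi(i,j)-(1-\alpha)\},\qquad G_k=\sum_{j\in\mathbb Z}\Gamma_k(j).$$
Suppress the arguments and write $m=L+U$. The definition of the equal-tailed interval gives
$$\Gamma=\begin{cases}-(1-\alpha)L,&L<\alpha m/2,\\ \alpha(L-U)/2,&\min(L,U)\ge\alpha m/2,\\ (1-\alpha)U,&U<\alpha m/2.\end{cases}\tag{13}$$
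In particular $|\Gamma|\le\min(L,U)$, and $\Gamma\ge0$ whenever $L\ge U$.

*First, $G_k\le0$ for all large $k$.* The interval at $*$, when present, is bounded. For large $k$, coverage therefore gives $\sum_{j\in\mathbb Z}P_k\{j\}\psi(k,j)\ge1-\alpha$, so that
$$G_k-G_{k-1}=\pi\{k\}\Big[\sum_{j\in\mathbb Z}P_k\{j\}\psi(k,j)-(1-\epsilon_k)(1-\alpha)\Big]\ge0 .$$
Moreover,
$$|G_k|\le\sum_{j>k}L_k(j)+\sum_{j\le k}U_k(j)\le2\sum_iw_i6^{-|i-k|}.$$
Since $i/k\le1+|i-k|$, condition (12) implies $\sum_k|G_k|/k<\infty$. An eventually nondecreasing sequence with this property is eventually nonpositive.

*Second, $G_k>0$ for infinitely many $k$.* Since $c>4/5$, we have $P_{k+1}\{k\}=(1-\epsilon_{k+1})c/6>\alpha$ for large $k$. Coverage at $k+1$ forces $\psi(k+1,k)>0$, and hence
$$U_k(k)\ge\tfrac{\alpha}{2}\{L_k(k)+U_k(k)\}>0.\tag{14}$$
Thus $\pi$ has infinite support. By (12), $2^{-i}w_i\to0$. Maximizing this sequence over its tails gives arbitrarily large $k$ such that $w_k>0$ and $w_i\le2^{i-k}w_k$ for all $i>k$. For these $k$,
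$$U_k(k)\le w_k\sum_{l\ge1}3^{-l}\le L_k(k)/2 .$$
By (13) and (14), $\Gamma_k(k)\ge\alpha L_k(k)/4$.

For $j<k$, we have $U_k(j)=6^{j-k}U_k(k)$ and $L_k(j)\ge6^{j-k}L_k(k)$, so $\Gamma_k(j)\ge0$. For $j>k$, we have $\Gamma_k(j)\ge-L_k(j)=-(\alpha/8)^{j-k}L_k(k)$. Summing over $j$,
$$G_k\ge L_k(k)\Big(\frac\alpha4-\frac{\alpha}{8-\alpha}\Big)>0 .$$
The two conclusions contradict each other. ∎
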